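\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}

\begin{document}

\title[Compression schemes and corners of maximum classes]{Short proofs for unlabeled compression schemes and corners of maximum classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalopin, Chepoi, Moran, and Warmuth proved two theorems about maximum concept classes. Every such class has a representation map, and hence an unlabeled sample compression scheme whose size is its VC-dimension. On the other hand, some maximum class of VC-dimension~3 has no corner. We give short proofs of both. For the first theorem, we write the reconstructor in closed form and verify it by one parity count. For the second, we replace Hall's counterexample by a class that can be checked by hand. The only result used without proof is the Sauer--Shelah--Perles Lemma.
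\end{abstract}

\maketitle

\section{Introduction}

A class of VC-dimension $d$ on $n$ points has at most $\Phi_d(n)=\sum_{i=0}^d\binom ni$ concepts~\cite{Sauer,Shelah,VaCh}, and it is called \emph{maximum} if it has exactly that many. A maximum class thus has as many concepts as there are sets of at most $d$ points. Kuzmin and Warmuth~\cite{KuWa} proposed to match the two families so that every realizable sample contains the set matched to exactly one of the concepts consistent with it. Such a matching is a \emph{representation map}. It compresses any sample to at most $d$ unlabeled points.

One way to obtain a representation map is to remove corners from the class one at a time~\cite{KuWa,RuRu12}. Chalopin, Chepoi, Moran, and Warmuth~\cite{CCMW} showed that this can fail at the very first step, and that representation maps exist nonetheless. These are their two main theorems, and we reprove both in full.

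\subsection{Main Results}

\subsubsection{Sample Compression.}
Theorem~\ref{t:rep}, which is \cite[Theorem~5.1]{CCMW}, states that every maximum class has a representation map. The original proof is recursive. Its central step matches certain cubes with the concepts of $C\setminus D$, for maximum classes $D\subset C$. That step is established through two minimal-counterexample arguments, galleries of parallel cubes, and the structure theory of ample classes. Rubinstein and Rubinstein~\cite{RuRu22} shortened the proof and extended it to some ample classes. They also construct a bijection between cubes and concepts for a pair $D\subset C$.

We need neither the recursion nor the pair of classes. Formula~\eqref{e:formula} gives the concept represented by each set, and it is easily seen to separate the concepts of two \emph{nested} sets. The new step is Proposition~\ref{p:parity}, which shows that this is enough. It expands the indicator function of a sample in a suitable basis over $\F$. The expansion says that each sample has an odd number of representatives, and counting shows that this number is one.

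\subsubsection{Corners.}
Theorem~\ref{t:corner}, which is \cite[Theorem~4.5]{CCMW}, states that some maximum class of VC-dimension~3 has no corner. The original proof translates corner peelings into partial shellings of the cross-polytope, and then quotes a counterexample with 299 facets from Hall's thesis~\cite{Hall}. We start instead from the binary words of length~8 that avoid the subsequence $1010$, double each coordinate, and add eight shifted copies of one path. We then check directly that the result is maximum and has minimum degree at least~4.

\subsection{Relation to Previous Works}
Formula~\eqref{e:formula} was obtained by unfolding the recursion of~\cite{CCMW}, which in turn follows~\cite{KuWa}. So the map is theirs, and what is new is its description and the proof that it works. Forbidden labels are due to Floyd (see~\cite{FlWa}). Linear algebra has been applied to shattering since Frankl and Pach~\cite{FrPa}; see also~\cite{Smo}. When the class is a full cube, the sufficiency of nested pairs follows from results of Bosshard and G\"artner~\cite{BoGa} on unique sink orientations.

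Hall's example belongs to a line of constructions of oriented matroids with a mutation-free element~\cite{RG,BoRo,Hall}; see~\cite{KnMa} for the connection with corners. The idea of doubling comes from his example, which we know through the list of its concepts in~\cite{CCMW}. There the twelve coordinates fall into six pairs, and paths like those of Section~\ref{s:doubling} are visible. Our contribution is a base class and a family of paths for which the verification is short. The price is a domain of 16 points instead of 12.

\subsection{Organization}
Section~\ref{s:prel} fixes the notation. Section~\ref{s:rep} constructs representation maps. Section~\ref{s:corner} constructs the class without corners, using a corollary from Section~\ref{s:rep}.

\section{Preliminaries}\label{s:prel}

Let $U$ be a set of $n$ points, and let $[k]=\{1,\dots,k\}$. A \emph{concept class} is a set $C\subseteq\{0,1\}^U$. We write $c|Y$ for the restriction of a concept $c$ to $Y\subseteq U$, and $C|Y=\{c|Y:c\in C\}$. The elements of $C|Y$ are the \emph{realizable samples} with domain $Y$. The set $Y$ is \emph{shattered} if $C|Y=\{0,1\}^Y$. The family of shattered sets is $X(C)$, and the largest size of a shattered set is the \emph{VC-dimension}.

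The \emph{Sauer--Shelah--Perles Lemma}~\cite{Sauer,Shelah,VaCh} states that if $C$ shatters no set of size $d+1$, then $|C|\le\Phi_d(n)$. If equality holds and $0\le d\le n$, we call $C$ \emph{$d$-maximum}. Its VC-dimension is then exactly $d$, because $\Phi_{d-1}(n)<\Phi_d(n)$.

For $\sigma\subseteq U$, the \emph{$\sigma$-cube through $c$} consists of all elements of $\{0,1\}^U$ that agree with $c$ outside $\sigma$. Its dimension is $|\sigma|$. A \emph{cube of $C$} is a cube contained in $C$, and cubes of dimension 1 and 2 are \emph{edges} and \emph{squares}. Two concepts are \emph{neighbors} if they form an edge. A \emph{corner} is a concept lying in only one inclusion-maximal cube of $C$. The \emph{reduction} $C^\sigma\subseteq\{0,1\}^{U\setminus\sigma}$ has one concept for each $\sigma$-cube of $C$, namely the common restriction of its vertices to $U\setminus\sigma$. We write $C^x$ for $C^{\{x\}}$.

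The following fact is standard~\cite{Welzl,FlWa}.

\begin{lemma}\label{l:cubes}
If $C$ is $d$-maximum and $|\sigma|\le d$, then $C^\sigma$ is $(d-|\sigma|)$-maximum. In particular, $C$ has exactly one $\sigma$-cube when $|\sigma|=d$, and $X(C)$ consists of all sets of size at most $d$.
\end{lemma}

\begin{proof}
Let $d\ge1$ and $x\in U$, and put $C_x=C|(U\setminus\{x\})$. Then $|C|=|C_x|+|C^x|$. The class $C_x$ shatters no set of size $d+1$. The class $C^x$ shatters no set $\tau$ of size $d$, since otherwise $C$ would shatter $\tau\cup\{x\}$. Hence $|C_x|\le\Phi_d(n-1)$ and $|C^x|\le\Phi_{d-1}(n-1)$. These bounds add up to $\Phi_d(n)=|C|$, so both are attained and $C^x$ is $(d-1)$-maximum. Repeat this for the points of $\sigma$ in turn.
\end{proof}

A \emph{representation map} for a maximum class $C$ is a bijection $r:C\to X(C)$ that is \emph{non-clashing}: distinct concepts $c,c'$ differ somewhere on $r(c)\cup r(c')$. A (proper) \emph{unlabeled sample compression scheme of size $d$} consists of two maps. The compressor sends each realizable sample to a set of at most $d$ points of its domain. The reconstructor sends that set to a concept of $C$ consistent with the sample.

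\section{Representation Maps for Maximum Classes}\label{s:rep}

\begin{theorem}\label{t:rep}
Every maximum class of VC-dimension $d$ has a representation map and an unlabeled sample compression scheme of size $d$.
\end{theorem}

We will construct the inverse $\sigma\mapsto c_\sigma$ of the representation map. The next proposition, which holds for arbitrary classes, tells us what to check.

\begin{proposition}\label{p:parity}
Let $C\subseteq\{0,1\}^U$, and let $X$ be a family of $|C|$ subsets of $U$. Suppose that concepts $c_\sigma$, $\sigma\in X$, satisfy the following conditions:
\begin{enumerate}[{\rm(P}1{\rm)}]
\item the $\sigma$-cube $Q_\sigma$ through $c_\sigma$ is contained in $C$;
\item if $\tau,\sigma\in X$ and $\tau\subsetneq\sigma$, then $c_\tau$ and $c_\sigma$ differ somewhere on $\sigma\setminus\tau$.
\end{enumerate}
Then for every $Y\subseteq U$, the map $\sigma\mapsto c_\sigma|Y$ is a bijection from $X\cap2^Y$ to $C|Y$.
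\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
Let $C$ be $d$-maximum on $U=[n]$. If $d=n$, then $C$ is the full cube, and the characteristic vectors $c_\sigma$ of the sets $\sigma$ satisfy (P1) and (P2).

Suppose that $d<n$. Given $\sigma$ with $|\sigma|\le d$, let $m=m(\sigma)$ be the least integer such that $|\sigma\cup[m]|=d+1$. Then $m\notin\sigma$, and the set $\sigma^+=\sigma\cup[m-1]$ has size $d$. Since $\sigma\cup[m]$ is not shattered, it has a labeling $\varphi$ that no concept of $C$ realizes (a \emph{forbidden label}). By Lemma~\ref{l:cubes}, $C$ has a unique $\sigma^+$-cube. Let $c_\sigma$ be the vertex of this cube whose values on $\sigma^+$ are
\begin{equation}\label{e:formula}
c_\sigma(i)=\begin{cases}
0&\text{if } i<m \text{ and } i\notin\sigma,\\
1&\text{if } i<m \text{ and } i\in\sigma,\\
\varphi(i)&\text{if } i>m \text{ and } i\in\sigma.
\end{cases}
\end{equation}

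Condition (P1) holds because $\sigma\subseteq\sigma^+$. For (P2), let $\tau\subsetneq\sigma$, and note that $m(\tau)\ge m$. If $\sigma\setminus\tau$ contains some $i<m$, then $c_\sigma(i)=1$ and $c_\tau(i)=0$. Otherwise all points of $\sigma\setminus\tau$ exceed $m$. Then $c_\sigma$ agrees with $\varphi$ on $\sigma\setminus\tau$, and $\sigma\cup[m]$ is the disjoint union of $\sigma\setminus\tau$ and $\tau\cup[m]$. So $|\tau\cup[m]|\le d$, which gives $\tau\cup[m]\subseteq\tau^+$. We can therefore change $c_\tau$ arbitrarily on $\tau\cup[m]$ without leaving $C$. As $\varphi$ is forbidden, $c_\tau$ must differ from $\varphi$, and hence from $c_\sigma$, somewhere on $\sigma\setminus\tau$.

Now apply Proposition~\ref{p:parity} with $X=X(C)$. Taking $Y=U$ shows that $\sigma\mapsto c_\sigma$ is a bijection onto $C$. Taking $Y=\sigma\cup\tau$ shows that its inverse is non-clashing. Finally, compress a realizable sample with domain $Y$ to the unique $\sigma\in X\cap 2^Y$ such that $c_\sigma$ is consistent with it, and reconstruct $\sigma$ as $c_\sigma$.
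\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:parity}]
We work in the vector space of all functions $C\to\F$, which has dimension $|C|=|X|$. For $c\in C$ and $Y\subseteq U$, let $g_{c,Y}$ be the indicator function of the concepts that agree with $c$ on $Y$. For $\sigma\in X$, define a function $f_\sigma$ and, using (P1), a linear form $\delta_\sigma$ by
\[
f_\sigma=g_{c_\sigma,\sigma},\qquad \delta_\sigma(g)=\sum_{q\in Q_\sigma}g(q).
\]
The number of vertices of $Q_\tau$ that agree with $c$ on $Y$ is $2^{|\tau\setminus Y|}$ if $c_\tau$ agrees with $c$ on $Y\setminus\tau$, and is $0$ otherwise. Thus
\begin{equation}\label{e:delta}
\delta_\tau(g_{c,Y})=1\iff \tau\subseteq Y\text{ and $c_\tau$ agrees with $c$ on }Y\setminus\tau.
\end{equation}
Together with (P2), this shows that $\delta_\tau(f_\sigma)=1$ if and only if $\tau=\sigma$. So the $|X|$ functions $f_\sigma$ are linearly independent. They form a basis, and every function $g$ satisfies $g=\sum_\sigma\delta_\sigma(g)f_\sigma$. Taking $g=g_{c,Y}$ and evaluating at $c$, we obtain
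\[
1=\sum_{\sigma\in X}\delta_\sigma(g_{c,Y})\,f_\sigma(c).
\]
Some term of this sum equals $1$. For that $\sigma$, \eqref{e:delta} says that $\sigma\subseteq Y$ and that $c_\sigma$ agrees with $c$ on $Y\setminus\sigma$, while $f_\sigma(c)=1$ says that they agree on $\sigma$. Hence $\sigma\mapsto c_\sigma|Y$ maps $X\cap2^Y$ onto $C|Y$.

The functions $f_\sigma$ with $\sigma\subseteq Y$ are linearly independent and depend only on the coordinates in $Y$. There are therefore at most $\bigl|C|Y\bigr|$ of them, so this surjection is a bijection.
\end{proof}

Each $c_\sigma$ was chosen inside a $d$-dimensional cube of $C$, so we also recover a known fact.

\begin{corollary}\label{c:pure}
Every concept of a $d$-maximum class lies in a $d$-dimensional cube of the class.
\end{corollary}

\begin{remark}
Proposition~\ref{p:parity} applies to ample classes, which are defined by $|C|=|X(C)|$. Maximality was used only to find concepts satisfying (P1) and (P2). We do not settle the question from~\cite{CCMW} of whether all ample classes have representation maps.
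\end{remark}

\section{A Maximum Class without Corners}\label{s:corner}

\begin{theorem}\label{t:corner}
There is a maximum class of VC-dimension $3$ that has no corner.
\end{theorem}

All neighbors of a corner lie in its unique maximal cube. In a class of VC-dimension~3, a corner therefore has at most three neighbors. We construct a 3-maximum class in which every concept has at least four.

\subsection{The Base Class}
Let $B\subseteq\{0,1\}^8$ consist of the words $0^i1^j0^k1^\ell$ with $i,j,k,\ell\ge0$ and $i+j+k+\ell=8$. Positions are read modulo~8. A binary word is an \emph{arc} if its ones are cyclically consecutive, the two constant words included. The arcs are exactly the words of $B$ in which one of $i,j,k,\ell$ can be taken to be zero.

\begin{lemma}\label{l:base}
The class $B$ has the following properties:
\begin{enumerate}[\rm(i)]
\item it is $3$-maximum and has $577$ cubes, counting all dimensions;
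\item each of its edges lies in at least two of its squares;
\item a word of $B$ with a single $1$ or a single $0$ has at least three neighbors in $B$, and every other word of $B$ has at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i): After prefixing a $0$, the words of $B$ are those that change value at most three times, so $|B|=\Phi_3(8)$. None contains the subsequence $1010$, so no four positions are shattered. By Lemma~\ref{l:cubes}, the number of cubes is
\[
\sum_{t=0}^3\binom8t\Phi_{3-t}(8-t)=93+8\cdot29+28\cdot7+56=577.
\]

Item (ii): An edge in direction $x$ is a concept of the 2-maximum class $B^x$. By Corollary~\ref{c:pure} it lies in a square of $B^x$. So the edge lies in a 3-dimensional cube of $B$, and hence in two squares.

Item (iii): In a word with four nonempty blocks, we may flip the last bit of any of the first three blocks, or the first bit of the fourth. A constant word has eight neighbors. Any other arc may be lengthened or shortened at either end. This gives four distinct arcs, or three if the word has a single $1$ or a single $0$.
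\end{proof}

\subsection{Doubling the Coordinates}\label{s:doubling}
Replace each of the eight positions by a pair of points. We write a concept on these 16 points as a word of length~8 over two \emph{digits} and two \emph{letters}:
\[
0=(0,0),\qquad 1=(1,1),\qquad a=(0,1),\qquad b=(1,0).
\]
Two words are neighbors if and only if they differ in a single position, where one has a digit and the other has a letter. The \emph{shadow} of a word is the cube in $\{0,1\}^8$ obtained by replacing its letters by digits in all possible ways. If we keep one point from each pair, every word restricts to a vertex of its shadow.

Let $T$ be the set of words over $\{0,1,a\}$ whose shadow is a cube of $B$. It has one word for each cube, so $|T|=577$. For an even position $x$, let $P_x$ consist of the following fifteen words, \emph{written in the order of the positions $x-2,x-1,\dots,x+5$}:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
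p^x_1=11b00000 & p^x_6=00ba0000 & p^x_{11}=00b11100\\[2pt]
p^x_2=a1b00000 & p^x_7=00b10000 & p^x_{12}=00b111a0\\[2pt]
p^x_3=01b00000 & p^x_8=00b1b000 & p^x_{13}=00b11110\\[2pt]
p^x_4=0ab00000 & p^x_9=00b11000 & p^x_{14}=00b1111a\\[2pt]
p^x_5=00b00000 & p^x_{10}=00b11b00 & p^x_{15}=00b11111
\end{array}
\]
For odd $x$, use the same table with the digits $0$ and $1$ exchanged. Thus $P_x$ is a path that keeps $b$ at position $x$ and flips the other seven digits from left to right, passing through a letter each time. Our class is
\[
C=T\cup P_1\cup\dots\cup P_8 .
\]
The two words $p^x_8$ and $p^x_{10}$ are there to give an extra neighbor to the ends of other paths.

\begin{lemma}\label{l:paths}
For every position $x$, the following hold:
\begin{enumerate}[\rm(i)]
\item Each word of $P_x$ has at most one letter besides the $b$ at $x$. For each $y\ne x$, exactly one word of $P_x$ has a letter at $y$.
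\item The shadows of the words of $P_x$ are cubes of $B$. On any two positions other than $x$, the vertices of these shadows show at most three patterns in total.
\item The only words of $P_x$ with a second $b$ are $p^x_8$ and $p^x_{10}$. They are obtained from $p^{x+2}_2$ and $p^{x+3}_{14}$, respectively, by changing the $a$ at position $x$ to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is read off the table. For (ii), every vertex of every shadow is an arc. Outside position $x$, these vertices are $p^x_1,p^x_3,\dots,p^x_{15}$, and each position changes only once along this sequence.

For (iii), let $x$ be even; the odd case follows by exchanging the digits. Written from position $x$ onwards, $p^x_8$ is $b1b00000$ and $p^{x+2}_2$ is $a1b00000$. Written from position $x+1$ onwards, $p^x_{10}$ is $11b0000b$ and, since $x+3$ is odd, $p^{x+3}_{14}$ is $11b0000a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corner}]
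We check the size of $C$, its VC-dimension, and its degrees.

\medskip\noindent\emph{Size.}
No word of $T$ contains $b$. In a word of $P_x$, the set of positions carrying $b$ is $\{x\}$, $\{x,x+2\}$, or $\{x,x+3\}$, and this set determines $x$ modulo~8. So the union defining $C$ is disjoint, and
\[
|C|=577+8\cdot15=697=\Phi_3(16).
\]

\noindent\emph{VC-dimension.}
We show that no set $S$ of four points is shattered. There are three cases.

Suppose that $S$ contains no pair. Extend it to a set with one point from each pair. All shadows of words of $C$ lie in $B$, so the restriction of $C$ to this set is contained in $B$. Hence $S$ is not shattered.

Suppose that $S$ contains the pair at $x$ and no other pair. By Lemma~\ref{l:paths}(iii), every word of $C$ with $b$ at $x$ has the same shadow as a word of $P_x$. By Lemma~\ref{l:paths}(ii), these words show at most three patterns on the other two points of $S$.

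Suppose that $S$ consists of the pairs at $x$ and $y$. By Lemma~\ref{l:paths}(i), a word showing $ab$, $ba$, or $bb$ at these positions lies in $P_x$ or in $P_y$, and each of the two paths contains only one such word. So one of these three patterns is missing.

Thus $C$ is 3-maximum.

\medskip\noindent\emph{Degrees in $T$.}
A word of $T$ with at least two letters has at least four neighbors, obtained by replacing a letter by a digit. A word with one letter has two neighbors of this kind, and two more by Lemma~\ref{l:base}(ii).

A word with no letter has one neighbor in $T$ for each edge of $B$ containing it. By Lemma~\ref{l:base}(iii) this gives four neighbors, unless the word has a single $1$ or a single $0$, in which case it gives at least three. A word with a single $1$ at position $y$ is also adjacent to $p^y_5$ if $y$ is even, and to $p^{y-1}_7$ if $y$ is odd. For a single $0$, exchange the two parities.

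\medskip\noindent\emph{Degrees in $P_x$.}
Replacing the $b$ at position $x$ by a digit gives two neighbors in $C$. Indeed, by Lemma~\ref{l:paths}(iii) these are $p^{x+2}_1$ and $p^{x+2}_3$ for the word $p^x_8$, and $p^{x+3}_{13}$ and $p^{x+3}_{15}$ for the word $p^x_{10}$. For all other words they lie in $T$, by Lemma~\ref{l:paths}(ii).

Each inner word of $P_x$ has two further neighbors on the path, and each end has one. The fourth neighbors of the ends have just been found: $p^x_1$ is adjacent to $p^{x-2}_8$, and $p^x_{15}$ is adjacent to $p^{x-3}_{10}$.

Every concept of $C$ thus has at least four neighbors, so $C$ has no corner.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoRo} J.~Bokowski and H.~Rohlfs. On a mutation problem for oriented matroids. \emph{European J. Combin.} 22 (2001), 617--626.

\bibitem{BoGa} V.~Bosshard and B.~G\"artner. Pseudo unique sink orientations. arXiv:1704.08481, 2017.

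\bibitem{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran, and M.~K. Warmuth. Unlabeled sample compression schemes and corner peelings for ample and maximum classes. \emph{J. Comput. System Sci.} 127 (2022), 1--28. arXiv:1812.02099.

\bibitem{FlWa} S.~Floyd and M.~K. Warmuth. Sample compression, learnability, and the Vapnik--Chervonenkis dimension. \emph{Mach. Learn.} 21 (1995), 269--304.

\bibitem{FrPa} P.~Frankl and J.~Pach. On the number of sets in a null $t$-design. \emph{European J. Combin.} 4 (1983), 21--23.

\bibitem{Hall} H.~T. Hall. \emph{Counterexamples in Discrete Geometry}. PhD thesis, University of California, Berkeley, 2004.

\bibitem{KnMa} K.~Knauer and T.~Marc. Corners and simpliciality in oriented matroids and partial cubes. arXiv:2002.11403, 2020.

\bibitem{KuWa} D.~Kuzmin and M.~K. Warmuth. Unlabeled compression schemes for maximum classes. \emph{J. Mach. Learn. Res.} 8 (2007), 2047--2081.

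\bibitem{RG} J.~Richter-Gebert. Oriented matroids with few mutations. \emph{Discrete Comput. Geom.} 10 (1993), 251--269.

\bibitem{RuRu12} B.~I.~P. Rubinstein and J.~H. Rubinstein. A geometric approach to sample compression. \emph{J. Mach. Learn. Res.} 13 (2012), 1221--1261.

\bibitem{RuRu22} J.~H. Rubinstein and B.~I.~P. Rubinstein. Unlabelled sample compression schemes for intersection-closed classes and extremal classes. In \emph{NeurIPS}, 2022. arXiv:2210.05455.

\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Smo} R.~Smolensky. Well-known bound for the VC-dimension made easy. \emph{Comput. Complexity} 6 (1997), 299--300.

\bibitem{VaCh} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16 (1971), 264--280.

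\bibitem{Welzl} E.~Welzl. Complete range spaces. Unpublished notes, 1987.

\end{thebibliography}

\end{document}
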